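\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Schottky groups with infinitely generated intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Susskind showed that two geometrically finite groups of isometries of hyperbolic $n$-space can have an infinitely generated intersection when $n\ge4$. We show that this already happens for two Schottky groups acting on the hyperbolic plane. Both limit sets can have Hausdorff dimension less than $\frac12+\varepsilon$. Alternatively, one of the groups can have two generators and a limit set of arbitrarily small dimension.

By a separate argument, we show that the $(2,3,13)$ triangle group has infinitely generated intersection with its conjugate by $g$, for a dense set of $g\in\mathrm{PSL}_2(\mathbb R)$.
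\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Howson \cite{Howson} proved in 1954 that two finitely generated subgroups of a free group have finitely generated intersection. Greenberg \cite{Greenberg} extended this to subgroups of a Fuchsian group. Intersections of geometrically finite subgroups of a Kleinian group have since been studied in detail, see for instance \cite{SusskindSwarup, Anderson}. In all of these results the two groups lie in a common discrete group.

\subsection{The intersection problem}
Suppose only that each of two groups of hyperbolic isometries is discrete and geometrically finite. Must their intersection be finitely generated? This old question was repeated at a problem session chaired by Maskit in 1995. Susskind \cite{Susskind} gave counterexamples in dimensions $n\ge4$. Apanasov \cite{Apanasov} gave a general twist construction, which realizes a normal subgroup of a geometrically finite group as such an intersection.

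We treat dimensions two and three. In the plane, an infinitely generated intersection cannot be normal in both groups. Its normalizer would be a Fuchsian group containing both, and Greenberg's theorem would apply.

If one of the two groups is allowed to be an arithmetic lattice, counterexamples follow quickly from known constructions, although we have not seen this pointed out. A pseudomodular group of Long and Reid \cite{LongReid} meets the modular group in a subgroup of infinite index with full limit set. In \S\ref{ss:dim3} we record a similar observation for closed hyperbolic 3-manifolds. In these examples one of the groups commensurates the intersection. Our main results concern groups of infinite covolume, and non-arithmetic lattices, where that argument is not available.

\subsection{A criterion for infinite generation, and Schottky groups}
We show that the answer is negative even for Fuchsian Schottky groups. For every $\varepsilon>0$ there are two of them, both with limit sets of dimension less than $\frac12+\varepsilon$, whose intersection is not finitely generated. This is Theorem~\ref{t:half}.

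One of the groups can also be prescribed. Let $\Lambda$ be a discrete subgroup of the norm one group of an indefinite quaternion division algebra over $\mathbb Q$. Suppose that it contains a hyperbolic element with integer trace and an element with non-integer trace. Then $\Lambda$ has infinitely generated intersection with some Schottky group, see Theorem~\ref{t:any}.

Both theorems come from Proposition~\ref{p:criterion}. Its hypothesis is that one group can follow suitable words in the other while their relative position stays in a compact set. This resembles the recurrent compact sets which Moreira and Yoccoz \cite{MY} construct, by a probabilistic argument, to obtain stable intersections of Cantor sets. Here we need common group elements, and not just common limit points. Arithmeticity supplies these, and a $p$-adic norm shows that no finite number of them generate the intersection. The proof of Theorem~\ref{t:any} also uses the strategy of avoiding one obstacle at a time, familiar from Schmidt's game \cite{Schmidt}.

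\subsection{Conjugates of a triangle group}
The examples above depend on non-integral traces. Theorem~\ref{t:triangle} shows that these are not necessary. The $(2,3,13)$ triangle group $\Gamma$ lies in a dense subgroup $\Delta$ of $\mathrm{PSL}_2(\mathbb R)$ whose traces are algebraic integers, and $\Gamma\cap g\Gamma g^{-1}$ is infinitely generated for every $g\in\Delta\setminus\Gamma$.

As in the constructions of infinitely generated Veech groups by McMullen \cite{McMullen} and by Hubert and Schmidt \cite{HubertSchmidt}, the point is to prove that the limit set is the whole circle. Those constructions use parabolic elements, of which we have none. We compare areas instead, using the modular embedding of Cohen and Wolfart \cite{CW}.

\subsection{A remaining question}
If two Schottky limit sets have dimensions of sum less than $1$, then almost every rotation of one is disjoint from the other. Thus $\frac12$ is the natural threshold for a construction such as ours, which succeeds from an open set of relative positions. We do not know whether there are examples in which the dimensions have sum less than $1$.

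\section{Background}

We fix notation and recall the standard results that we use.

\subsection{Fuchsian groups}\label{ss:fuchsian}
Let $G=\mathrm{PSL}_2(\mathbb R)$ act on the hyperbolic plane $\HH$, of curvature $-1$. Fix $o\in\HH$ and write $|g|=d(o,go)$. The \emph{angle} between two points is the angle they subtend at $o$. By the law of cosines, for each $\alpha>0$ there is a constant $C_\alpha$ such that
\begin{equation}\label{e:angle}
d(x,y)\ge d(o,x)+d(o,y)-C_\alpha
\end{equation}
whenever the angle between $x$ and $y$ is at least $\alpha$. A half-plane at distance $r\geq 1$ from $o$ subtends an angle $O(e^{-r})$.

A finitely generated Fuchsian group whose limit set is the whole circle is a lattice. If the limit set of a Fuchsian group is not the whole circle, then some half-plane is disjoint from all of its non-trivial translates. A non-trivial finitely generated Fuchsian group whose non-trivial elements are all hyperbolic acts cocompactly on the convex hull of its limit set. See \cite{Beardon} for these facts. If a group of this last kind is free, we call it a \emph{Schottky group}.

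The critical exponent $\delta(\Gamma)$ is the abscissa of convergence of $\sum_{\gamma\in\Gamma}e^{-s|\gamma|}$. For a Schottky group it equals the Hausdorff dimension of the limit set. For any Fuchsian group it is the supremum of the critical exponents of the finitely generated subgroups \cite{Sullivan}.

We use two results about a torsion-free cocompact Fuchsian group.
\begin{itemize}
\item Each finitely generated subgroup is an intersection of subgroups of finite index (Scott \cite{Scott}).
\item For each $\varepsilon>0$ there is a normal subgroup $N$ with $\frac12<\delta(N)<\frac12+\varepsilon$ (Bonfert-Taylor, Matsuzaki and Taylor \cite{BMT}).
\end{itemize}

\subsection{Arithmetic groups}\label{ss:arith}
See \cite{MR} for the following. Let $D$ be a quaternion division algebra over $\mathbb Q$ with $D\otimes\mathbb R=M_2(\mathbb R)$. Let $G_{\mathbb Q}$ be the image in $G$ of its group of elements of norm one. This group has no parabolic elements. The elements of norm one in an order of $D$ give a cocompact lattice. Different orders give commensurable lattices, and every element of $G_{\mathbb Q}$ commensurates them.

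Suppose that $b\in G_{\mathbb Q}$ has non-integer trace, and choose a prime $p$ with $|\tr b|_p>1$. By Hensel's lemma, the eigenvalues $\mu^{\pm1}$ of $b$ lie in $\mathbb Q_p$, with $|\mu|_p>1$ say. Hence we can identify $D\otimes\mathbb Q_p$ with $M_2(\mathbb Q_p)$ so that $b=\pm\operatorname{diag}(\mu,\mu^{-1})$. Let $\|g\|_p$ denote the largest $p$-adic absolute value of an entry of $g$.

An order is bounded in $M_2(\mathbb Q_p)$. Its lattice therefore has a torsion-free subgroup $\Gamma_0$ of finite index whose elements all lie in $\pm I+pM_2(\mathbb Z_p)$.

\medskip
\noindent\textbf{Convention.} In Sections~\ref{s:criterion} and~\ref{s:schottky}, the algebra $D$, the element $b$, the prime $p$ and the lattice $\Gamma_0$ are related in this way. An explicit choice of $D$ and $b$ is given in \S\ref{ss:explicit}.

\section{Tracking and a criterion for infinite generation}\label{s:criterion}

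\subsection{Expanding elements}

\begin{Def}
An element $c\in G_{\mathbb Q}$ is \emph{expanding} if there is $\nu\in\mathbb Q_p$ with $|\nu|_p>1$ such that
\[\nu^{-1}c\in\pm\begin{pmatrix}1&0\\0&0\end{pmatrix}+pM_2(\mathbb Z_p).\]
\end{Def}

Thus $\gamma b^N\gamma^{-1}$ is expanding for all $\gamma\in\Gamma_0$ and $N\ge1$.

\begin{Lem}\label{l:expanding}
If $c$ is expanding and $t_1,\dots,t_k\in\Gamma_0$, then $\|t_1c\,t_2c\cdots t_kc\|_p=|\nu|_p^k$.
\end{Lem}
\begin{proof}
Each $\nu^{-1}t_ic$ is congruent modulo $p$ to $\pm\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, and hence so is their product.
\end{proof}

\subsection{The criterion}

\begin{Def}
Let $U\subset G$ be a compact set containing the identity, and let $T\subset G$ be finite. A subgroup $\Gamma$ of $G$ \emph{tracks $T$ within $U$} if for every $u\in U$ there are $t\in T$ and $\gamma\in\Gamma$ such that $\gamma^{-1}ut\in U$.
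\end{Def}

Equivalently, every element of $\Gamma U$ can be multiplied on the right by some element of $T$ so as to remain in $\Gamma U$.

\begin{Prop}[Criterion for infinite generation]\label{p:criterion}
Let $\Lambda$ be a discrete subgroup of $G_{\mathbb Q}$ containing an expanding element $c$. Let $T\subset\Lambda\cap\Gamma_0$ be a finite set such that no non-empty product of elements of $T$ is the identity. Suppose that a subgroup $\Gamma$ of $\Gamma_0$ tracks both $T$ and $Tc$ within the same set $U$. Then $\Gamma\cap\Lambda$ is not finitely generated.
\end{Prop}
\begin{proof}
Put $J=\Gamma\cap\Lambda$ and $A=\langle T\rangle$, and fix $k\ge1$. Starting from the identity and tracking $Tc$ for $k$ steps, we find $\lambda_k\in(Tc)^k\cap\Gamma U$. We claim that
\begin{equation}\label{e:meet}
J\cap\lambda_kA\lambda_k^{-1}\ne\{1\}.
\end{equation}

Continue from $\lambda_k$ by tracking $T$. This gives $t_1,t_2,\ldots\in T$ such that, with $w_j=t_1\cdots t_j$,
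\[\lambda_kw_j=\gamma_ju_j,\qquad \gamma_j\in\Gamma,\quad u_j\in U.\]
Each $u_j$ lies in $\Gamma_0\lambda_k\Gamma_0$. Since $\lambda_k$ commensurates $\Gamma_0$, this double coset is a finite union of cosets of $\Gamma_0$, and so meets $U$ in a finite set. Therefore $u_i=u_j$ for some $i<j$, and then
\[\gamma_j\gamma_i^{-1}=\lambda_kw_jw_i^{-1}\lambda_k^{-1}.\]
The left side lies in $\Gamma$, and the right side lies in $\lambda_kA\lambda_k^{-1}\subset\Lambda$. This element is non-trivial because $t_{i+1}\cdots t_j\ne1$. This proves \eqref{e:meet}.

Suppose now that $J$ is finitely generated. Both $J$ and $A$ are non-trivial subgroups of $\Gamma_0$. They thus act cocompactly on the convex hulls $C_J$ and $C_A$ of their limit sets. Choose compact sets $K_J$ and $K_A$ with $JK_J=C_J$ and $AK_A=C_A$. As $\Lambda$ is discrete, the set
\[E=\{\lambda\in\Lambda: K_J\cap\lambda K_A\ne\emptyset\}\]
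is finite.

The axis of a non-trivial element of \eqref{e:meet} lies in both $C_J$ and $\lambda_kC_A$. Hence $\lambda_k\in JEA$ for every $k$. Elements of $J$ and of $A$ have entries in $\mathbb Z_p$, so $\|\lambda_k\|_p$ is bounded independently of $k$. This contradicts Lemma~\ref{l:expanding}.
\end{proof}

\section{Schottky groups that track}\label{s:schottky}

We give two constructions of Schottky subgroups of $\Gamma_0$ that satisfy the criterion. In the first, $T$ has two elements and the tracking group is large. In the second, $T$ is large and the tracking group has critical exponent less than $\frac12$.

\subsection{Cutting along a geodesic with a wide collar}

\begin{Lem}\label{l:collar}
For each $R>0$ there is a Schottky group $\Gamma\subset\Gamma_0$ acting cocompactly on a closed convex set $\Omega$ whose complement is a non-empty union of open half-planes at mutual distances greater than $R$.
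\end{Lem}
\begin{proof}
Let $\ell$ be the axis of a non-trivial element of $\Gamma_0$, and let $Z$ be its cyclic stabilizer. The elements $g\in\Gamma_0\setminus Z$ with $d(g\ell,\ell)\le R$ form finitely many double cosets of $Z$. By Scott's theorem, some subgroup $\Gamma'$ of finite index contains $Z$ and misses these double cosets.

Distinct lines of $\Gamma'\ell$ are then more than $R$ apart. Let $\Omega$ be the closure of a component of their complement, and let $\Gamma$ be its stabilizer in $\Gamma'$. Then $\Gamma\backslash\Omega$ is a compact surface with non-empty geodesic boundary, so $\Gamma$ is a Schottky group.
\end{proof}

\begin{Thm}\label{t:any}
Let $\Lambda$ be a discrete subgroup of $G_{\mathbb Q}$ which contains a hyperbolic element $a$ with integer trace and an element $b$ with non-integer trace. Then there is a Schottky group $\Gamma\subset G_{\mathbb Q}$ such that $\Gamma\cap\Lambda$ is not finitely generated.
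\end{Thm}
\begin{proof}
Choose $p$ and $\Gamma_0$ for this $b$. Each of $a$ and $bab^{-1}$ lies in some order of $D$, so they have non-trivial powers $a_1$ and $a_2$ in $\Gamma_0$. If $b$ preserved the axis of $a$, then by discreteness some positive power of $b$ would lie in $\langle a\rangle$, and $\tr b$ would be an integer. So $a_1$ and $a_2$ have different axes. Since $\Lambda$ is discrete, they have no common fixed point.

Let $T=\{a_1^N,a_2^N\}$. As $N\to\infty$, both $a_i^No$ and $a_i^Nbo$ tend to the attracting fixed point of $a_i$. We can thus fix $\alpha>0$, and then a large $N$, with the following properties. The set $T$ freely generates a free group. If $\{t_1,t_2\}$ is either $T$ or $Tb$, then $|t_i|\ge C_\alpha$ and the angle between $t_1o$ and $t_2o$ is at least $3\alpha$.

Choose $r>0$ so that every half-plane $P$ with $d(o,P)\ge r$ subtends an angle at most $\alpha$. For such $P$, one of the two points $t_io$ makes an angle at least $\alpha$ with every point of $P$. For this point, \eqref{e:angle} gives
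\begin{equation}\label{e:avoid}
d(t_io,P)\ge r.
\end{equation}

Let $m$ be the largest value of $|t|$ for $t\in T\cup Tb$. Apply Lemma~\ref{l:collar} with
\[R>2\bigl(r+m+\operatorname{diam}(\Gamma_0\backslash\HH)\bigr).\]
Let $\Omega_r$ be the set of points at distance at least $r$ from $\HH\setminus\Omega$. Since $\Omega$ contains a ball of radius $R/2$, the set $\Omega_r$ contains a point of $\Gamma_0o$. Translating $\Omega$ and conjugating $\Gamma$ by an element of $\Gamma_0$, we may assume that $o\in\Omega_r$. Choose a compact set $K\ni o$ with $\Gamma K=\Omega_r$, and put $U=\{g\in G:go\in K\}$.

Let $u\in U$, and let $T'$ be $T$ or $Tb$. At most one of the half-planes complementary to $\Omega$ lies within distance $r+m$ of $uo$. If there is one, say $P$, apply \eqref{e:avoid} to $u^{-1}P$ to choose $t\in T'$ with $d(uto,P)\ge r$. If there is none, choose any $t\in T'$. In both cases $uto\in\Omega_r$, that is, $ut\in\Gamma U$. Hence $\Gamma$ tracks $T$ and $Tb$ within $U$, and Proposition~\ref{p:criterion} applies with $c=b$.
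\end{proof}

\subsection{Choosing generators at random}

The first lemma bounds the critical exponent of a group whose generators point in well separated directions. The second will allow us to choose such generators.

\begin{Lem}\label{l:separated}
Fix $0<\kappa<\theta<\frac12$ and $M>0$, and let $L$ be sufficiently large. Let $S\subset G$ be a non-empty finite set with $\bigl||s|-L\bigr|\le M$ for all $s\in S$. Suppose that the $2\#S$ points $s^{\pm1}o$ have pairwise angles at least $e^{-\kappa L}$. Then $\langle S\rangle$ is a Schottky group, and $\delta(\langle S\rangle)\le\theta$.
\end{Lem}
\begin{proof}
Use the disc model, with $o=0$. For $s\in S\cup S^{-1}$, let $I_s$ be the arc at infinity of the half-plane $\{z:d(z,so)\le d(z,o)\}$. It is centered at the direction of $so$ and has length $O(e^{-L/2})$. Since $\kappa<\frac12$, these closed arcs are disjoint for large $L$. As $s$ maps the complement of $I_{s^{-1}}$ into $I_s$, the group is a Schottky group. For each $k$, its limit set is covered by the arcs $s_1\cdots s_{k-1}I_{s_k}$, where $s_1\cdots s_k$ runs over the reduced words.

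On the circle we have $|s'(\xi)|=(1-|w|^2)/|\xi-w|^2$, where $w=s^{-1}0$. Thus for $s\ne s_1^{-1}$ we have $|s'|\le Ce^{-L}\phi^{-2}$ on $I_{s_1}$, where $\phi$ is the angle between $s_1o$ and $s^{-1}o$. On either side of $s_1o$, the $j$-th nearest of the points $s^{-1}o$ has $\phi\ge je^{-\kappa L}$. Using $2\theta<1$, we find
\[\sum_{s\ne s_1^{-1}}\sup_{I_{s_1}}|s'|^\theta\le C\sum_{1\le j\le\pi e^{\kappa L}}\bigl(e^{(2\kappa-1)L}j^{-2}\bigr)^\theta\le C'e^{(\kappa-\theta)L}.\]
For large $L$ this is at most $\frac12$. The sum of the $\theta$-th powers of the lengths of the covering arcs is then at least halved when $k$ increases by one. So the limit set has Hausdorff dimension at most $\theta$.
\end{proof}

\begin{Lem}\label{l:independent}
Let $k$ and $q$ be positive integers, and consider a finite graph whose degrees are at most $q$. Given fewer than $2^{k-1}$ sets of vertices, each of size at least $20kq$, there is an independent set which meets all of them.
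\end{Lem}
\begin{proof}
Mark each vertex independently with probability $1/(2q)$. The set $S$ of marked vertices with no marked neighbor is independent. It suffices to show that $S$ misses a given set $X$ of size at least $20kq$ with probability at most $2^{1-k}$.

We reveal the marks in rounds. A vertex of $X$ is \emph{available} if it has not been revealed and is not adjacent to a vertex known to be marked. In a round, we first try available vertices one at a time until we find a marked one, $v$. We then reveal the unrevealed neighbors of $v$ one at a time, stopping at the first marked one. If there is none, then $v\in S$. Given the past, this happens with probability at least $\frac12$. The probability of $k$ completed and unsuccessful rounds is therefore at most $2^{-k}$.

It remains to bound the probability that the available vertices run out during the first $k$ rounds. At most $2k$ marked vertices are revealed in these rounds. A vertex which ceases to be available without being tried is adjacent to one of them, so there are at most $2kq$ such vertices. Hence, if the supply runs out, the first $18kq$ tries have produced fewer than $k$ marks. The expected number of marks in $18kq$ independent tries is $9k$. By Chernoff's bound, this event has probability at most $e^{-9k/8}<2^{-k}$.
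\end{proof}

\begin{Prop}\label{p:random}
Let $c\in G$, and let $\frac12<\beta<1$ and $1-\beta<\theta<\frac12$. There is a compact set $U$ with the following property for all sufficiently large $L$. If $T\subset\Gamma_0$ has at least $e^{\beta L}$ elements, all satisfying $L\le|t|\le L+1$, then some Schottky group $\Gamma\subset\Gamma_0$ with $\delta(\Gamma)\le\theta$ tracks both $T$ and $Tc$ within $U$.
\end{Prop}
\begin{proof}
Fix $\kappa\in(1-\beta,\theta)$. Constants $C$ below do not depend on $L$ or $T$.

Choose non-trivial $h_1,h_2\in\Gamma_0$ with no common fixed point. There is $\eta>0$ such that each point of the circle is moved through an angle at least $4\eta$ by $h_1^{-1}$ or by $h_2^{-1}$. Call $s\in\Gamma_0$ \emph{straight} if the angle between $so$ and $s^{-1}o$ is at least $\eta$.

If $|s|$ is large and $s$ is not straight, then one of $sh_1,sh_2$ is straight. Indeed, the angle between $sh_io$ and $so$ is less than $\eta$ for both $i$, while the angle between $h_i^{-1}s^{-1}o$ and $s^{-1}o$ is at least $3\eta$ for some $i$. Put
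\[\rho=\operatorname{diam}(\Gamma_0\backslash\HH)+|h_1|+|h_2|+1,\qquad U=\{g\in G:|g|\le\rho\}.\]
Then every point sufficiently far from $o$ is within $\rho-1$ of $so$ for some straight $s$.

Let $M=2\rho+|c|+1$, and let $V$ be the set of straight $s$ with $\bigl||s|-L\bigr|\le M$. Join distinct $s,\tilde s\in V$ by an edge if one of $s^{\pm1}o$ makes an angle less than $e^{-\kappa L}$ with one of $\tilde s^{\pm1}o$. The group $\Gamma_0$ acts freely with uniformly separated orbits. Comparing areas in a sector, we see that this graph has degrees at most $Ce^{(1-\kappa)L}$.

Choose a set $U'\subset U$ of at most $e^{CL}$ elements such that for each $u\in U$ there is $u'\in U'$ with
\begin{equation}\label{e:net}
d(uz,u'z)\le1\quad\text{whenever } d(o,z)\le L+M.
\end{equation}
A net in $U$ of mesh $e^{-L}/C$ will do. For $u'\in U'$ and $T'\in\{T,Tc\}$, put
\[X(u',T')=\{s\in V: d(so,u'to)\le\rho-1\text{ for some }t\in T'\}.\]
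Every $t\in T'$ contributes an element to this set. The points $u'to$ are uniformly separated, so each $s$ arises from a bounded number of $t$. Thus $\#X(u',T')\ge e^{\beta L}/C$.

Since $\beta>1-\kappa$, Lemma~\ref{l:independent} applies for large $L$, with $k=O(L)$. It gives an independent set $S\subset V$ meeting every $X(u',T')$. Independence and straightness give the hypothesis of Lemma~\ref{l:separated}. Hence $\Gamma=\langle S\rangle$ is a Schottky group with $\delta(\Gamma)\le\theta$.

Finally, given $u\in U$ and $T'$, take $u'$ as in \eqref{e:net} and $s\in S\cap X(u',T')$. Then $d(so,uto)\le\rho$ for some $t\in T'$. That is, $s^{-1}ut\in U$.
\end{proof}

\subsection{Two groups of small dimension}

We must adjoin an expanding element to a Schottky group without changing its critical exponent by much. The argument is standard, compare \cite{DOP}.

\begin{Lem}\label{l:freeproduct}
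Let $A\subset\Gamma_0$ be a Schottky group, and let $s>\delta(A)$. There is an expanding element $c$ such that $\langle A,c\rangle$ is a Schottky group of critical exponent at most $s$.
\end{Lem}
\begin{proof}
Choose a half-plane $P$ disjoint from its non-trivial $A$-translates, and let $Q$ be its complement. Choose a half-plane $P'\subset P$ at positive distance from $Q$. As critical exponents do not depend on the base point, we may assume that $o$ lies strictly between $P'$ and $Q$.

There is a hyperbolic expanding element. Indeed, every element of $\Gamma_0b$ is expanding. The traces of these elements are unbounded, since otherwise the linear forms $g\mapsto\tr(g\gamma b)$, for $\gamma\in\Gamma_0$, would all be bounded on $\Gamma_0$; but these forms span the dual of $M_2(\mathbb R)$. Conjugating by a suitable element of $\Gamma_0$, we obtain an expanding hyperbolic element $c_0$ with both fixed points inside the arc at infinity of $P'$.

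Put $c=c_0^N$, with $N$ large. Every non-trivial power of $c$ maps the complement of $P'$ into $P'$, and every non-trivial element of $A$ maps $P$ into $Q$. By Klein's combination theorem, $\langle A,c\rangle$ is discrete and equal to $A*\langle c\rangle$. It lies in $G_{\mathbb Q}$, so it has no parabolic elements and is a Schottky group.

Write a reduced word of at least two syllables as $gw$, where $g$ is its first syllable. One of $g^{-1}o$ and $wo$ lies in $P'$, and the other lies in $Q$. By \eqref{e:angle}, $|gw|\ge|g|+|w|-C$, with $C$ independent of $N$. Hence the Poincar\'e series of $\langle A,c\rangle$ converges at $s$ as soon as
\[e^{2sC}\sum_{a\in A}e^{-s|a|}\ \sum_{j\ne0}e^{-s|c_0^{Nj}|}<1.\]
This holds for large $N$.
\end{proof}

\begin{Thm}\label{t:half}
For every $\varepsilon>0$ there are Schottky groups $\Gamma,\Lambda\subset\mathrm{PSL}_2(\mathbb R)$, with
\[\delta(\Gamma)<\tfrac12\qquad\text{and}\qquad\delta(\Lambda)<\tfrac12+\varepsilon,\]
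such that $\Gamma\cap\Lambda$ is not finitely generated.
\end{Thm}
\begin{proof}
We may assume that $\varepsilon<\frac12$. By \S\ref{ss:fuchsian}, $\Gamma_0$ has a subgroup of critical exponent in $(\frac12,\frac12+\varepsilon)$, and hence a finitely generated such subgroup $A$. Since $\delta(A)<1$, this has infinite index in $\Gamma_0$ and is a Schottky group. Lemma~\ref{l:freeproduct} gives an expanding $c$ such that $\Lambda=\langle A,c\rangle$ is a Schottky group with $\delta(\Lambda)<\frac12+\varepsilon$.

Fix $\beta\in(\frac12,\delta(A))$ and $\theta\in(1-\beta,\frac12)$. By the definition of $\delta(A)$, there are arbitrarily large $L$ for which
\[\#\{a\in A:L\le|a|\le L+1\}\ge2e^{\beta L}.\]
The set on the left is closed under inversion. Fix a left-invariant order on the free group $A$, and let $T$ consist of the positive elements of this set. Then $\#T\ge e^{\beta L}$, and no non-empty product of elements of $T$ is trivial. Proposition~\ref{p:random} provides $\Gamma$, and Proposition~\ref{p:criterion} completes the proof.
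\end{proof}

\section{Conjugates of a triangle group}\label{s:triangle}

\noindent\textbf{Convention.} In this section, $\Gamma$ is the $(2,3,13)$ triangle group.

\subsection{The second real place}

The group $\Gamma$ is generated by the images of $x,y\in\mathrm{SL}_2(\mathbb R)$ with $\tr x=0$, $\tr y=1$ and $\tr xy=\tau=2\cos(\pi/13)$. The $\mathbb Z[\tau]$-span of $1,x,y,xy$ is an order in a quaternion algebra over the totally real field $\mathbb Q(\tau)$. Let $\Delta\supset\Gamma$ be the image in $G$ of the norm one group of this order.

The elements $x$ and $xy-yx$ anticommute, and their squares are $-1$ and $\tau^2-3$. The conjugates of $\tau$ have absolute values $2\cos(k\pi/13)$, for $1\le k\le6$. The algebra therefore splits exactly at the real places with $k/13<1/6$. These are the given place, where $k=1$, and the place $\sigma$ where $k=2$.

It follows that $g\mapsto(g,g^\sigma)$ embeds $\Delta$ as an irreducible lattice in $G\times G$. In particular, $\Delta$ is dense in $G$. It also follows that $\Gamma$ is not arithmetic \cite{Takeuchi}, so that its commensurator in $G$ is discrete \cite{Margulis}. Since $\Gamma$ is a maximal Fuchsian group \cite{Singerman}, it is its own commensurator.

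Consider the conformal map from the hyperbolic triangle of angles $(\frac\pi2,\frac\pi3,\frac\pi{13})$ to that of angles $(\frac\pi2,\frac\pi3,\frac{2\pi}{13})$, respecting vertices. It extends by reflection to a holomorphic map $f:\HH\to\HH$. For a suitable choice of the splitting at $\sigma$, we have
\[f(\gamma z)=\gamma^\sigma f(z)\qquad(\gamma\in\Gamma),\]
see \cite{CW}. The hyperbolic Jacobian $J_f$ of $f$ is continuous and $\Gamma$-invariant. Its mean value on $\Gamma\backslash\HH$ is the ratio of the areas of the two triangles,
\[\frac{1/6-2/13}{1/6-1/13}=\frac17.\]
This ratio controls the growth of $f$, as in the computation of Lyapunov exponents in \cite{BouwMoller}.

\begin{Lem}\label{l:growth}
Fix $z_0\in\HH$. As $R\to\infty$, the mean of $d(f(z),f(z_0))$ over the circle of center $z_0$ and radius $R$ is at most $(\frac17+o(1))R$.
\end{Lem}
\begin{proof}
If $r$ is the distance to a fixed point, then $2\log\cosh(r/2)$ has Laplacian $1$ and is at least $r-\log4$. Since $f$ is holomorphic, the function
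\[v(z)=2\log\cosh\bigl(\tfrac12d(f(z),f(z_0))\bigr)\]
has Laplacian $J_f$. By Green's formula, its mean over the circle is
\[\int_0^R\frac1{2\pi\sinh r}\int_{B(z_0,r)}J_f\,d\mathrm{area}\;dr.\]
Large circles, and hence large balls, equidistribute in $\Gamma\backslash\HH$ \cite{EM}. As $B(z_0,r)$ has area $2\pi(\cosh r-1)$, the integrand of the outer integral tends to $\frac17$.
\end{proof}

\subsection{Comparing areas}

Fix $g\in\Delta$, and put
\[H=\Gamma\cap g\Gamma g^{-1},\qquad F(z)=d\bigl(f(z),\,g^\sigma f(g^{-1}z)\bigr).\]

\begin{Lem}\label{l:area}
There is a constant $C$ such that, for all $t\ge0$, the image of $\{F\le t\}$ in $H\backslash\HH$ has area at most $Ce^t$.
\end{Lem}
\begin{proof}
Let $K$ be a compact fundamental polygon for $\Gamma$. Given $z$ with $F(z)\le t$, write $z=\gamma_1z_1=g\gamma_2z_2$, with $\gamma_i\in\Gamma$ and $z_i\in K$. Put $s=\gamma_1^{-1}g\gamma_2\in\Delta$. Then
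\[sz_2=z_1\qquad\text{and}\qquad F(z)=d\bigl(f(z_1),s^\sigma f(z_2)\bigr).\]
Thus $|s|\le C_1$ and $|s^\sigma|\le t+C_1$, for a constant $C_1$. Since $\Delta$ is discrete in $G\times G$, a comparison of Haar measures shows that there are $O(e^t)$ such elements $s$.

If the pairs $(\gamma_1,\gamma_2)$ and $(\gamma_1',\gamma_2')$ give the same $s$, then
\[\gamma_1'\gamma_1^{-1}=g\gamma_2'\gamma_2^{-1}g^{-1}\in H.\]
In this case $\gamma_1K$ and $\gamma_1'K$ have the same image in $H\backslash\HH$. So the image of $\{F\le t\}$ is covered by the images of $O(e^t)$ copies of $K$.
\end{proof}

\begin{Thm}\label{t:triangle}
For every $g\in\Delta$, the limit set of $\Gamma\cap g\Gamma g^{-1}$ is the whole circle. If $g\notin\Gamma$, then this group is not finitely generated.
\end{Thm}
\begin{proof}
Suppose that the limit set of $H$ is not the whole circle. Then some half-plane $P$ embeds in $H\backslash\HH$. Choose $z_0$ on the geodesic bounding $P$. We have
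\[F(z)\le d\bigl(f(z),f(z_0)\bigr)+F(z_0)+d\bigl(f(g^{-1}z),f(g^{-1}z_0)\bigr).\]
By Lemma~\ref{l:growth}, applied at $z_0$ and at $g^{-1}z_0$, the mean of $F$ over the circle of center $z_0$ and radius $R$ is at most $(\frac27+o(1))R$.

By Markov's inequality, $F>\frac67R$ on a proportion at most $\frac13+o(1)$ of this circle. Half of the circle lies in $P$. So a proportion at least $\frac16-o(1)$ of it lies in $P\cap\{F\le\frac67R\}$. Integrating over the radii between $R-1$ and $R$, we find $C'>0$ such that
\[\operatorname{area}\bigl(P\cap\{F\le\tfrac67R\}\bigr)\ge C'e^R\]
for all large $R$. Lemma~\ref{l:area} bounds this area by $Ce^{6R/7}$, a contradiction.

If $H$ is finitely generated, it is therefore a lattice. It then has finite index in both $\Gamma$ and $g\Gamma g^{-1}$. Hence $g$ commensurates $\Gamma$, and so $g\in\Gamma$.
\end{proof}

\section{Examples}

\subsection{A two-generator group}\label{ss:explicit}
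The matrices
\[\begin{pmatrix}x_0+x_1\sqrt2&x_2+x_3\sqrt2\\3(x_2-x_3\sqrt2)&x_0-x_1\sqrt2\end{pmatrix},\qquad x_i\in\mathbb Q,\]
form a quaternion algebra $D$. It is a division algebra because $2$ is not a square modulo $3$. It contains the elements of norm one
\[a=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad b=\frac17\begin{pmatrix}11+6\sqrt2&0\\0&11-6\sqrt2\end{pmatrix},\]
whose traces are $4$ and $22/7$. Their axes are perpendicular, and their translation lengths satisfy
\[\sinh(\ell_a/2)\,\sinh(\ell_b/2)=\tfrac{6\sqrt6}{7}>1.\]
Hence the four Dirichlet half-planes of $a^{\pm1},b^{\pm1}$, based at the crossing point of the axes, have disjoint closures. Thus $\langle a,b\rangle$ is a Schottky group.

By Theorem~\ref{t:any}, this group has infinitely generated intersection with some Schottky group. The same holds for each $\langle a^N,b^N\rangle$ with $N\ge1$, and the critical exponents of these groups tend to $0$.

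\subsection{Dimension three}\label{ss:dim3}
Fuchsian Schottky groups are convex cocompact in $\mathrm{PSL}_2(\mathbb C)$, so Theorems~\ref{t:any} and~\ref{t:half} also give counterexamples in dimension three. For completeness we record an example with cocompact lattices. It uses only known results.

Following an idea of Agol, Belolipetsky and Thomson \cite{BT} cut a closed arithmetic manifold along totally geodesic hypersurfaces and double a piece. In dimension three this gives a cocompact arithmetic lattice $\Gamma$, and a cocompact non-arithmetic lattice $\Lambda$ contained in the commensurator of $\Gamma$, such that $H=\Gamma\cap\Lambda$ is infinite; see also \cite{Thomson}. We may take both lattices to be torsion-free and orientation preserving.

Since $\Lambda$ commensurates $H$, it preserves the limit set of $H$, which is therefore the whole sphere. This argument goes back to Greenberg \cite{Greenberg2}. The two lattices are not commensurable, so $H$ is not a lattice, and hence is not convex cocompact.

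Suppose that $H$ were finitely generated. By the tameness theorem \cite{Agol, CG} and the covering theorem \cite{Canary}, a finitely generated subgroup of a closed hyperbolic 3-manifold group is either convex cocompact or a virtual fiber. So $H$ would be a virtual fiber in both $\Gamma$ and $\Lambda$. A finitely generated group has finitely many subgroups of each finite index. Hence some subgroup of finite index in $H$ would be normalized by subgroups of finite index in both lattices. Its normalizer is discrete, so the lattices would be commensurable. This contradiction shows that $H$ is not finitely generated.

\begin{thebibliography}{BMT}

\bibitem[Ag]{Agol} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem[An]{Anderson} J. W. Anderson, \emph{Intersections of analytically and geometrically finite subgroups of Kleinian groups}, Trans. Amer. Math. Soc. 343 (1994), 87--98.

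\bibitem[Ap]{Apanasov} B. Apanasov, \emph{Infinite index subgroups and finiteness properties of intersections of geometrically finite groups}, preprint, Centre de Recerca Matem\`atica (2005).

\bibitem[Be]{Beardon} A. F. Beardon, \emph{The geometry of discrete groups}, Springer (1983).

\bibitem[BT]{BT} M. Belolipetsky and S. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. 11 (2011), 1455--1469.

\bibitem[BMT]{BMT} P. Bonfert-Taylor, K. Matsuzaki and E. C. Taylor, \emph{Large and small covers of a hyperbolic manifold}, J. Geom. Anal. 22 (2012), 455--470.

\bibitem[BM]{BouwMoller} I. Bouw and M. M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010), 139--185.

\bibitem[CG]{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006), 385--446.

\bibitem[Ca]{Canary} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996), 751--778.

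\bibitem[CW]{CW} P. Cohen and J. Wolfart, \emph{Modular embeddings for some non-arithmetic Fuchsian groups}, Acta Arith. 56 (1990), 93--110.

\bibitem[DOP]{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, \emph{S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis}, Israel J. Math. 118 (2000), 109--124.

\bibitem[EM]{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem[G1]{Greenberg} L. Greenberg, \emph{Discrete groups of motions}, Canad. J. Math. 12 (1960), 415--426.

\bibitem[G2]{Greenberg2} L. Greenberg, \emph{Commensurable groups of Moebius transformations}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Studies 79 (1974), 227--237.

\bibitem[H]{Howson} A. G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954), 428--434.

\bibitem[HS]{HubertSchmidt} P. Hubert and T. A. Schmidt, \emph{Infinitely generated Veech groups}, Duke Math. J. 123 (2004), 49--69.

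\bibitem[LR]{LongReid} D. D. Long and A. W. Reid, \emph{Pseudomodular surfaces}, J. Reine Angew. Math. 552 (2002), 77--100.

\bibitem[MR]{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Springer (2003).

\bibitem[Ma]{Margulis} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer (1991).

\bibitem[Mc]{McMullen} C. McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem[MY]{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem[Sch]{Schmidt} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem[Sco]{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

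\bibitem[Si]{Singerman} D. Singerman, \emph{Finitely maximal Fuchsian groups}, J. London Math. Soc. 6 (1972), 29--38.

\bibitem[Sul]{Sullivan} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem[Sus]{Susskind} P. Susskind, \emph{An infinitely generated intersection of geometrically finite hyperbolic groups}, Proc. Amer. Math. Soc. 129 (2001), 2643--2646.

\bibitem[SS]{SusskindSwarup} P. Susskind and G. A. Swarup, \emph{Limit sets of geometrically finite hyperbolic groups}, Amer. J. Math. 114 (1992), 233--250.

\bibitem[Ta]{Takeuchi} K. Takeuchi, \emph{Arithmetic triangle groups}, J. Math. Soc. Japan 29 (1977), 91--106.

\bibitem[Th]{Thomson} S. Thomson, \emph{Quasi-arithmeticity of lattices in $\mathrm{PO}(n,1)$}, Geom. Dedicata 180 (2016), 85--94.

\end{thebibliography}
\end{document}
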